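\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,booktabs,array}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\ddc}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Lv}{\mathscr L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Canonical ampleness by boundary energy]
{Canonical Ampleness of Compact Hyperbolic Manifolds:\\
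A Short Proof by Boundary Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every compact Brody-hyperbolic complex
manifold is projective with ample canonical bundle. This contains the
theorem of Qin and Tian on manifolds carrying a plurinegative current.
Holomorphic discs are penalized by the $L^2$ norm of their derivative on
the unit circle. The maximum principle shows that this norm controls
both the disc and its boundary-unitary frame. The second variation is
then a pointwise computation on the circle, and only smooth discs are
varied. It yields a sharp estimate for the Chern scalar curvature of any
Hermitian metric, from which bigness follows by one linear elliptic
equation and a separation argument.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A complex manifold is \emph{Brody hyperbolic} if it receives no
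nonconstant holomorphic map from $\C$. Kobayashi's canonical ampleness
conjecture predicts that a compact manifold $X$ with this property has
ample canonical bundle $K_X$. It was settled in 2026, first for K\"ahler
manifolds and then in general. The purpose of this paper is to simplify
the proof. All manifolds are connected and of positive dimension.

\subsection{Canonical positivity}
OpenAI proved the K\"ahler case \cite{OAI}. Qin and Tian \cite{QT1}
replaced the K\"ahler form by a current. Their condition $\mathrm{(C)}$
asks for a real $(1,1)$-current $\mathscr T$ that dominates a Hermitian
form, has $d\mathscr T$ smooth, and satisfies $\ddc\mathscr T\le0$.
Their condition $\mathrm{(C_2)}$ adds that every positive Lelong upper
level set of $\mathscr T$ has dimension at most two. Our proof uses
neither condition.

\begin{maintheorem}\label{thm:main}
Let $X$ be a compact Brody-hyperbolic complex manifold. Then $X$ is
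projective and $K_X$ is ample.
\end{maintheorem}

An ample bundle is nef, so we recover the first main theorem of
\cite{QT1} in full.

\begin{maincorollary}\label{cor:QT}
For a compact Brody-hyperbolic manifold $X$, condition $\mathrm{(C)}$
implies that $K_X$ is nef, and condition $\mathrm{(C_2)}$ implies that
$X$ is projective and $K_X$ is ample.
\end{maincorollary}

The statement of Theorem~\ref{thm:main} is not new. It is proved in a
second paper of Qin and Tian \cite{QT2} and by Li, Sun, Wang and Zhou
\cite[Theorem~9.4]{LSWZ}. We do not discuss the results of \cite{QT1}
on constant holomorphic sectional curvature.

\subsection{Scalar curvature and volume}
For a Hermitian metric $k$ on $X$, put
\[
 D_k=\sup\{|f'(0)|_k^2:\ f\colon\D\to X\text{ holomorphic}\}.
\]
By Brody's theorem, this number is finite when $X$ is compact and Brody
hyperbolic. Write $s_\beta$ for the Chern scalar curvature of a
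Hermitian metric $\beta$.

\begin{maintheorem}\label{thm:scalar}
Let $X$ be a compact Brody-hyperbolic manifold of dimension $n$. Any two
Hermitian metrics $k,\beta$ on $X$ satisfy
\[
 \min_X s_\beta\le-\frac{n(n+1)}{D_k}\,
 \max_X\Bigl(\frac{k^n}{\beta^n}\Bigr)^{1/n}.
\]
\end{maintheorem}

Equality holds on compact ball quotients when $k=\beta$ is the standard
metric. Volume comparisons of this type are also central to the earlier
proofs. See \cite[Proposition~7.1]{OAI}, and \cite{Zhang} and \cite{QT2}
for the sharp constant in the K\"ahler and Hermitian cases.

\subsection{Outline of the proofs}
\subsubsection*{The scalar curvature estimate, Theorem~\ref{thm:scalar}}
The framework is that of \cite{OAI}. Among discs with a fixed center,
one maximizes a reward for $f'(0)$ plus a determinant functional minus a
penalty, and one varies the disc along a holomorphic frame that is
unitary on the circle. We take the reward from Zhang \cite{Zhang}, who
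also records the earlier use of such frames by Du, Guo and Xie. As in
\cite{QT1,LSWZ,Zhang}, Forstneri\v c's theorem supplies the variations.

In \cite{OAI,QT1} the penalty is the area. Its second variation has an
interior term involving $\ddc\beta$, which is the reason for
$\mathrm{(C)}$. The idea of using a boundary functional instead is due
to \cite{QT2}, where the penalty is the Dirichlet energy of the harmonic
extension of the boundary curve in a Euclidean embedding of $X$. We use
a small power of the local quantity
\[
 E(f)=1+\frac1{2\pi}\int_0^{2\pi}|f'(e^{i\vartheta})|^2\,d\vartheta .
\]
This choice works because of Lemma~\ref{lem:majorant}: in a compact
hyperbolic manifold, $|f'|$ is at most a constant times the Poisson
integral of $1+|f'|$. The lemma is in the spirit of the linear
isoperimetric inequality \cite{Duval}, but it follows from an explicit
barrier. It makes discs of bounded energy equicontinuous, and it bounds
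the derivative of the unitary frame. We can therefore differentiate
along a maximizing sequence of smooth discs, as in the Omori--Yau
principle, and never construct a maximizer.

\subsubsection*{Canonical ampleness, Theorem~\ref{thm:main}}
Theorem~\ref{thm:scalar} bounds the degree of $K_X$ from below on every
Gauduchon metric. Separation in the manner of Harvey--Lawson and Lamari
\cite{HL,Lamari} turns these bounds into a positive current of positive
volume. Duality is also used at this stage in the second proof of
\cite[\S9.3]{LSWZ}, and in \cite{QT2} for K\"ahler resolutions of
subvarieties. The passage from bigness to ampleness is standard.

Table~\ref{tab:steps} compares the steps. The column for \cite{QT2}
follows the outline in its introduction. We have not compared our lemmas
with the detailed non-K\"ahler disc estimates in \cite{QT2,LSWZ}.

\begin{table}[!htbp]
\centering\small
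\caption{The steps leading to bigness of $K_X$.}\label{tab:steps}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.11\linewidth}
 >{\raggedright\arraybackslash}p{.28\linewidth}
 >{\raggedright\arraybackslash}p{.27\linewidth}
 >{\raggedright\arraybackslash}p{.24\linewidth}@{}}
\toprule
Step & \cite{QT1}, under $\mathrm{(C_2)}$ & \cite{QT2} & This paper\\
\midrule
Penalty & Area for a current on a log resolution
 & Nonlocal boundary energy & $L^2$ norm of $f'$ on the circle\\[2pt]
Discs & Sobolev maximizer & Finite-area maximizer
 & Smooth discs only\\[2pt]
Nefness & Disc envelope, regularization
 & Disc envelope, regularization & Not needed\\[2pt]
Bigness & Polar localization, subadjunction, Monge--Amp\`ere equation,
 Popovici's theorem
 & Monge--Amp\`ere continuity equation, Morse inequalities
 & Linear equation, separation, Popovici's theorem\\
\bottomrule
\end{tabular}
\end{table}

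\section{Notation and preliminaries}\label{sec:prelim}
From now on $X$ is compact and Brody hyperbolic, of dimension $n$.

\subsection{Hermitian metrics and discs}
We identify a metric $\beta$ with the form
$i\beta_{a\bar b}\,dz^a\wedge d\bar z^b$ and put
$|v|_\beta^2=\beta_{a\bar b}v^a\bar v^b$,
$\Ric_\beta=-\ddc\log\det(\beta_{a\bar b})$ and
$s_\beta=\tr_\beta\Ric_\beta$. Until the end of
Section~\ref{sec:scalar} the metrics $k,\beta$ are fixed. Unmarked
norms, the Chern connection $\nabla$, its torsion $T$ and its curvature
$R$ are those of $\beta$. The letter $C$ denotes positive constants that
depend only on $(X,k,\beta)$; a subscript marks any further dependence.

A \emph{disc} is a smooth map $f\colon\cD\to X$ that is holomorphic in
$\D$. Holomorphic sections and frames along a disc are likewise assumed
smooth on $\cD$. Write $\mean{\,\cdot\,}$ for the mean over
$\partial\D$, and put
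\[
 y=1-|z|^2,\qquad E(f)=1+\mean{|f'|^2}.
\]
Brody's bound $D_k<\infty$ \cite{Brody}, applied to the compositions of
$f$ with automorphisms of $\D$, gives
\begin{equation}\label{eq:brody}
 y|f'|\le C .
\end{equation}
Let $u\in C^\infty(\cD)$ be the \emph{Green potential} of $f$, defined by
\[
 u_{z\bar z}=-|f'|^2,\qquad u|_{\partial\D}=0 .
\]
A holomorphic section $\sigma$ of the pullback by $f$ of $TX$, $T^*X$ or
$\det TX$ satisfies
\begin{equation}\label{eq:bochner}
 (|\sigma|^2)_{z\bar z}
 =|\nabla_z\sigma|^2-R(f',\overline{f'},\sigma,\bar\sigma),
\end{equation}
where $R$ is the induced curvature. By Cauchy--Schwarz,
$(\log|\sigma|^2)_{z\bar z}\ge-C|f'|^2$ where $\sigma\ne0$. Hence
\begin{equation}\label{eq:subharmonic}
 \log|\sigma|^2-Cu\quad\text{is subharmonic, or identically }-\infty .
\end{equation}

\subsection{Quoted results}
Besides Brody's theorem and linear elliptic theory, we use the following
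results. None of them involves hyperbolicity.
\begin{enumerate}
\renewcommand{\theenumi}{Q\arabic{enumi}}
\item\label{q:chart} \emph{Charts along a graph}
\cite[Theorem~1.2]{Forstneric}. Let $f\colon\cD\to X$ be continuous, and
holomorphic in $\D$. There are an open set $W\subset\C\times\C^n$ and a
holomorphic map $\Theta\colon W\to X$ such that
$(z,w)\mapsto(z,\Theta(z,w))$ maps $W$ biholomorphically onto a
neighborhood of the graph of $f$. (The vector bundle in the cited
theorem is trivial near $\cD$.)
\item\label{q:factor} \emph{Matrix factorization}
(\cite{WM}; for smooth loops apply \cite[Theorem~8.1.1]{PS} to
$G^{1/2}$). A smooth positive definite Hermitian matrix function $G$ on
$\partial\D$ equals $F^*F$ for a smooth
$F\colon\cD\to\mathrm{GL}_n(\C)$ that is holomorphic in $\D$.
\item\label{q:max} \emph{The Hardy--Littlewood theorem}
\cite[Chapter~I, \S4]{Garnett}. If $g$ is continuous on $\cD$ and
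harmonic in $\D$, then $g^*(\zeta)=\sup_{0\le r<1}|g(r\zeta)|$ satisfies
$\mean{(g^*)^2}\le C\mean{|g|^2}$.
\item\label{q:gauduchon} \emph{Gauduchon metrics} \cite{Gauduchon}.
Every compact complex $n$-fold has a Hermitian metric $\omega$ with
$\partial\bar\partial\omega^{n-1}=0$.
\item\label{q:popovici} \emph{Volume of a line bundle}
\cite[Theorem~1.3]{Popovici}. If a line bundle $L$ on a compact complex
$n$-fold has a singular metric with positive curvature current
$\mathscr T\in2\pi c_1(L)$, then
$\vol(L)\ge(2\pi)^{-n}\int\mathscr T_{\rm ac}^n$. Here
$\mathscr T_{\rm ac}$ is the absolutely continuous part of $\mathscr T$.
\item\label{q:mmp} \emph{Manifolds without rational curves.}
A Moishezon manifold without rational curves is projective
\cite[Corollary~1.4.6]{BCHM}; see also \cite{VP}. If its canonical
bundle is big, then it is ample \cite[Lemma~2.1]{DT}.
\end{enumerate}

\section{Disc estimates and boundary frames}\label{sec:discs}
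In this section $f$ is a disc, $E=E(f)$, and $h\ge1$ is the harmonic
function with boundary values $1+|f'|$. Thus $\mean{h^2}\le2E$.

\subsection{A harmonic majorant for the derivative}
\begin{lemma}[Harmonic majorant]\label{lem:majorant}
On $\cD$ we have
\[
 |f'|\le Ch,\qquad u\le C_a(yh)^a\quad(0<a<\tfrac12).
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is nonconstant. Put $M=\max_{\cD}|f'|/h>0$ and
$\ell=\log(yh)$. Since $h$ is harmonic,
\[
 -\ell_{z\bar z}=y^{-2}+|h_z/h|^2,\qquad
 |\ell_z|^2=|-\bar z/y+h_z/h|^2\le-2\ell_{z\bar z}.
\]
The function $\Phi=(Myh)^a$ therefore satisfies
\[
 -\Phi_{z\bar z}=a\Phi\,(-\ell_{z\bar z}-a|\ell_z|^2)
 \ge a(1-2a)\,\Phi\,y^{-2}.
\]
On the other hand, \eqref{eq:brody} and $|f'|\le Mh$ give
$y^2|f'|^2\le C(y|f'|)^a\le C\Phi$. Thus $u-C_a\Phi$ is subharmonic for
a suitable $C_a$. It is continuous on $\cD$ and zero on the circle, so
\begin{equation}\label{eq:barrier}
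 u\le C_a(Myh)^a .
\end{equation}

It remains to bound $M$. The function $\log(|f'|^2/h^2)-Cu$ is
subharmonic, by \eqref{eq:subharmonic} and the subharmonicity of
$-\log h$. It is negative on the circle, hence on $\cD$. Evaluate it at
a point where $|f'|=Mh$, and use \eqref{eq:barrier} with $a=1/4$ and
then \eqref{eq:brody}:
\[
 \log M^2\le Cu\le C(Myh)^{1/4}=C(y|f'|)^{1/4}\le C .\qedhere
\]
\end{proof}

\begin{lemma}[Equicontinuity]\label{lem:compact}
A sequence of discs with bounded energy $E$ has a subsequence that
converges uniformly on $\cD$.
\end{lemma}
\begin{proof}
The Poisson formula and Jensen's inequality give
$h(z)^2\le2\mean{h^2}/(1-|z|)$. By Lemma~\ref{lem:majorant},
$|f'(z)|^2\le CE/(1-|z|)$. If $\delta=|z-z'|\le1$, join $z$ to $z'$ by
three segments with intermediate vertices $(1-\delta)z$ and
$(1-\delta)z'$. The image of each segment has length at most
$C\sqrt{E\delta}$. Now apply the Arzel\`a--Ascoli theorem.
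\end{proof}

\subsection{The boundary-unitary frame}
\begin{lemma}[Frame estimate]\label{lem:frame}
The bundle $f^*TX$ has a holomorphic frame $b_1,\dots,b_n$ on $\cD$ that
is orthonormal on $\partial\D$ and satisfies
$\mean{|\nabla_zb_j|^2}\le CE$.
\end{lemma}
\begin{proof}
The fields $\partial\Theta/\partial w_j$ of \eqref{q:chart} give a
holomorphic frame along $f$. Factor its Gram matrix on the circle as
$F^*F$ by \eqref{q:factor}, and multiply the frame by $F^{-1}$. This
gives $b_1,\dots,b_n$. Let $N$ be their Gram matrix on $\cD$.

Apply \eqref{eq:subharmonic} and the maximum principle to
$\sum c_jb_j$, where $c\in\C^n$ is a unit vector. This gives
$N\le e^{Cu}I$. The same argument for the dual frame gives
$N^{-1}\le e^{Cu}I$. Hence
\[
 e^{-Cu}I\le N\le e^{Cu}I\quad\text{on }\cD,
 \qquad N=I\quad\text{on }\partial\D .
\]
On the circle, therefore, $\partial_\vartheta N=0$ and
$\|\partial_rN\|\le C|\partial_ru|$. The entries of $\partial_zN$ are
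the inner products of the $\nabla_zb_j$ with the $b_i$. Consequently
$|\nabla_zb_j|\le C|\partial_ru|$ on $\partial\D$.

Let $g$ be the harmonic function with boundary values $-\partial_ru$.
We must show that $\mean{g^2}\le CE$. For $|\zeta|=1$,
Lemma~\ref{lem:majorant} and \eqref{eq:brody} give
\[
 \int_0^1|f'(r\zeta)|^2\,dr
 \le C\int_0^\infty\min\{h^*(\zeta),s^{-1}\}^2\,ds=2Ch^*(\zeta).
\]
By Green's formula and \eqref{q:max}, with $dS$ the area measure,
\[
 \mean{g^2}=\frac2\pi\int_\D g\,|f'|^2\,dS
 \le C\mean{g^*h^*}\le C\mean{g^2}^{1/2}E^{1/2}.\qedhere
\]
\end{proof}

\section{The scalar curvature estimate}\label{sec:scalar}
For a disc $f$ and a nowhere-zero holomorphic section $\sigma$ of
$f^*\det TX$, put
\[
 P(f)=\log|\sigma(0)|^2-\mean{\log|\sigma|^2}.
\]
The mean value property shows that $P(f)$ does not depend on $\sigma$.
By \eqref{eq:subharmonic}, Lemma~\ref{lem:majorant} and
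$h(0)\le\sqrt{2E(f)}$,
\begin{equation}\label{eq:Pbound}
 P(f)\le Cu(0)\le C_aE(f)^{a/2}\qquad(0<a<\tfrac12).
\end{equation}
The frame of Lemma~\ref{lem:frame} gives
\begin{equation}\label{eq:det}
 |b_1(0)\wedge\dots\wedge b_n(0)|^2=e^{P(f)}.
\end{equation}

\subsection{Variations of uniform size}
For $t\in\C^n$ write
$\Lv=\sum_j\partial_{t_j}\partial_{\bar t_j}|_{t=0}$.

\begin{proposition}[Variation formulas]\label{prop:variation}
Consider a sequence of discs with center $f(0)=x$ and bounded energy.
After passing to a subsequence, there is $\tau>0$ such that each disc
$f$ of the sequence lies in a family $(f_t)_{|t|\le\tau}$ of discs
centered at $x$, with $f_0=f$ and the following properties.
\begin{enumerate}
\item The functions $E(f_t)$, $P(f_t)$ and $f_t'(0)$ of $t$ are bounded
in $C^3$, uniformly along the sequence.
\item With $b_j$ the frame of Lemma~\ref{lem:frame} for $f$,
\begin{equation}\label{eq:hessians}
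 f_t'(0)=f'(0)+\sum_jt_jb_j(0),\qquad
 \Lv P(f_t)=\mean{s_\beta\circ f},\qquad
 \Lv E(f_t)\le CE(f).
\end{equation}
\end{enumerate}
The constant $C$ depends only on $(X,k,\beta)$, not on the sequence.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:compact} we may assume that the discs converge
uniformly. The limit is continuous on $\cD$ and holomorphic in $\D$, so
\eqref{q:chart} gives a chart $\Theta$ along its graph. After discarding
finitely many terms, we can write every disc of the sequence as
$f(z)=\Theta(z,w(z))$, where a fixed neighborhood of the graphs of all
the maps $w$ is relatively compact in $W$. On that neighborhood the
isomorphisms $\Theta_w\colon\C^n\to T_{\Theta(z,w)}X$ and their inverses
are bounded. Below, $C'$ denotes constants that may depend on the chart
and the sequence, but not on the individual disc.

Write $b_j=\Theta_w(z,w(z))\,v_j$, with $v_j\colon\cD\to\C^n$
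holomorphic. On the circle,
\[
 |v_j|\le C',\qquad |w'|\le C'(1+|f'|),\qquad
 |v_j'|\le C'(1+|w'|+|\nabla_zb_j|).
\]
The maximum principle extends the first bound to $\cD$. By
Lemma~\ref{lem:frame}, the other two give
$\mean{|w'|^2+\sum_j|v_j'|^2}\le C'$. Hence
\[
 w_t=w+z\sum_jt_jv_j,\qquad f_t(z)=\Theta(z,w_t(z))
\]
defines discs centered at $x$ for $t$ in a fixed ball $|t|\le\tau$,
with the graphs of the $w_t$ in a fixed compact subset of $W$.
Differentiation at $z=0$ gives the first formula in
\eqref{eq:hessians}. With
$\Lambda=\log|\Theta_{w_1}\wedge\dots\wedge\Theta_{w_n}|^2$, we have
\begin{align*}
 P(f_t)&=\Lambda(0,w(0))-\mean{\Lambda(z,w_t)},\\
 E(f_t)&=1+\mean{|\Theta_z(z,w_t)+\Theta_w(z,w_t)\,w_t'|^2}.
\end{align*}
The $t$-derivatives of order at most three of both integrands are
bounded by $C'(1+|w'|^2+\sum_j|v_j'|^2)$. This proves (1).

Fix $z\in\partial\D$. The vectors $V_j=\partial_{t_j}f_t|_{t=0}=zb_j$
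form an orthonormal basis. The function $\Lambda(z,\cdot)$ is
$\log\det\beta$ in the holomorphic coordinates $w$, so
$\Lv\Lambda(z,w_t)=-s_\beta(f(z))$. This gives the formula for $\Lv P$.
Finally, $f_t'(z)$ is holomorphic in $t$, and at $t=0$
\[
 \nabla_{t_j}f_t'=\nabla_zV_j+T(V_j,f')=b_j+z\nabla_zb_j+T(V_j,f').
\]
Formula \eqref{eq:bochner} in the variable $t_j$ yields
\[
 \Lv|f_t'(z)|^2
 =\sum_j\bigl(|\nabla_{t_j}f_t'|^2
   -R(V_j,\overline{V_j},f',\overline{f'})\bigr)
 \le C\Bigl(1+|f'|^2+\sum_j|\nabla_zb_j|^2\Bigr).
\]
This bound does not involve the chart. Take the mean over the circle and
apply Lemma~\ref{lem:frame}.
\end{proof}

\subsection{The maximizing sequence}
\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Fix $x\in X$ and put $\lambda=(n+1)(k^n/\beta^n)^{1/n}(x)$. It suffices
to prove that
\begin{equation}\label{eq:goal}
 n\lambda+\min_Xs_\beta\le0\qquad\text{whenever }D_k<1 .
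\end{equation}
Indeed, the theorem follows on applying this to $k/D'$ and letting
$D'\downarrow D_k$.

On the unit ball of $(T_xX,k)$, let $U(v)=-(n+1)\log(1-|v|_k^2)$. Its
complex Hessian is positive definite and has determinant $(n+1)^ne^U$
with respect to $k$. For $0<\eps<1/2$ and discs $f$ centered at $x$,
define
\[
 J(f)=U(f'(0))+P(f)-E(f)^\eps .
\]
All the vectors $f'(0)$ lie in the compact ball $|v|_k^2\le D_k$, on
which $U$ is smooth. By \eqref{eq:Pbound},
$J\le C+C_\eps E^{\eps/2}-E^\eps$. So $J_*=\sup J$ is finite, and $E$ is
bounded on the set $\{J\ge-1\}$. The constant disc has $J=-1$. We may
therefore choose discs $f_\nu$ with $J(f_\nu)\ge-1$ and
$J(f_\nu)\to J_*$, and apply Proposition~\ref{prop:variation} to them.

The functions $J_\nu(t)=J(f_{\nu,t})$ are at most $J_*$. Since $E\ge1$,
they are uniformly bounded in $C^3$ on $|t|\le\tau$. Averaging Taylor's
formula over the circles of radius $r\le\tau$ in the coordinate axes
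gives
\[
 r^2\Lv J_\nu\le n\bigl(J_*-J_\nu(0)\bigr)+C'r^3,
\]
with $C'$ independent of $\nu$ and $r$. Letting $\nu\to\infty$ and then
$r\downarrow0$, we obtain
\begin{equation}\label{eq:approx}
 \limsup_{\nu\to\infty}\Lv J_\nu\le0 .
\end{equation}

We now bound $\Lv J_\nu$ from below, writing $U,P,E$ for the values at
$f_\nu$. By \eqref{eq:hessians}, $\Lv U$ is the trace of the Gram matrix
of $b_1(0),\dots,b_n(0)$ for the complex Hessian of $U$. By
\eqref{eq:det}, this matrix has determinant $\lambda^ne^{U+P}$. The
arithmetic--geometric mean inequality and $J(f_\nu)\ge-1$ give
\[
 \Lv U\ge n\lambda e^{(U+P)/n}\ge\lambda(n+U+P)
 \ge\lambda(n-1+E^\eps).
\]
Concavity of the power and \eqref{eq:hessians} give
$\Lv(E^\eps)\le\eps E^{\eps-1}\Lv E\le C\eps E^\eps$, where $C$ does not
depend on $\eps$. If $C\eps\le\lambda$, it follows that
\[
 \Lv J_\nu\ge(n-1)\lambda+(\lambda-C\eps)E^\eps+\min_Xs_\beta
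 \ge n\lambda-C\eps+\min_Xs_\beta .
\]
Combine this with \eqref{eq:approx} and let $\eps\downarrow0$ to obtain
\eqref{eq:goal}.
\end{proof}

\section{Bigness and completion of Theorem~\ref{thm:main}}
Fix a Hermitian metric $k$. Put $c=(n+1)/D_k$ and $\alpha=-\Ric_k$, a
curvature form of $K_X$. Let $\mathcal A$ be the Fr\'echet space of
smooth real $(n-1,n-1)$-forms on $X$. In a $k$-unitary frame, a form
$\Omega\in\mathcal A$ corresponds to the Hermitian matrix $A$ with
\[
 \theta\wedge\Omega=\tfrac1n\tr(A\theta)\,k^n
 \qquad\text{for all $(1,1)$-forms }\theta .
\]
Let $\mathcal P\subset\mathcal A$ be the open cone where $A>0$
everywhere, and let $\mathcal G\subset\mathcal A$ be the kernel of
$\partial\bar\partial$. By \eqref{q:gauduchon},
$\mathcal P\cap\mathcal G$ is nonempty. For $A\ge0$ put
\[
 m_\Omega=(\det A)^{1/n},\qquad q(\Omega)=c\int_Xm_\Omega\,k^n .
\]
The functional $q$ is continuous, and it is concave by Minkowski's
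determinant inequality. If $\Omega\in\mathcal P$, then
$\Omega=m_\Omega\,\omega^{n-1}$, where the metric
$\omega=m_\Omega A^{-1}$ satisfies $\omega^n=k^n$.

For $\Omega\in\mathcal P\cap\mathcal G$, the scalar elliptic operator
$L_\Omega\phi=\ddc\phi\wedge\Omega$ has index zero. Its kernel consists
of the constants, by the strong maximum principle, and its values have
integral zero, by Stokes' theorem. Hence $L_\Omega$ and its formal
adjoint $\phi\mapsto\ddc(\phi\Omega)$ both map onto the smooth real
top-degree forms of integral zero.

\subsection{Canonical degrees}
\begin{lemma}[Degree bound]\label{lem:degree}
Every $\Omega\in\mathcal P\cap\mathcal G$ satisfies
$\int_X\alpha\wedge\Omega\ge q(\Omega)$.
\end{lemma}
\begin{proof}
Put $\gamma=\int_X\alpha\wedge\Omega\big/\int_Xm_\Omega k^n$, and solve
the linear equation
\[
 (\alpha+\ddc\phi)\wedge\Omega=\gamma\,m_\Omega k^n,\qquad\min_X\phi=0 .
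\]
With $\omega$ as above, it reads $\tr_\omega(\alpha+\ddc\phi)=n\gamma$.
The metric $\beta=e^{\phi/n}\omega$ has $\beta^n=e^\phi k^n$. Thus
$\Ric_\beta=-(\alpha+\ddc\phi)$ and $s_\beta=-n\gamma e^{-\phi/n}$.
Since $\max_X(k^n/\beta^n)=1$, Theorem~\ref{thm:scalar} gives a point
where $\gamma e^{-\phi/n}\ge c$. As $\phi\ge0$ and $c>0$, we conclude
that $\gamma\ge c$.
\end{proof}

\subsection{A positive current}
\begin{proposition}[Separation]\label{prop:current}
There is a positive current $\mathscr T=\alpha+\ddc\psi$ with
$\mathscr T_{\rm ac}^n\ge c^nk^n$ almost everywhere.
\end{proposition}
\begin{proof}
Write $\alpha(\Omega)=\int_X\alpha\wedge\Omega$. By
Lemma~\ref{lem:degree}, the open convex set
\[
 \mathcal O=\{(\Omega,s)\in\mathcal P\times\R:\ s<q(\Omega)\}
\]
does not meet the subspace
$\{(\Omega,\alpha(\Omega)):\Omega\in\mathcal G\}$ of
$\mathcal A\times\R$. The Hahn--Banach theorem gives a continuous linear
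functional $(\Omega,s)\mapsto\mathscr T(\Omega)-\mu s$ that vanishes on
the subspace and is positive on $\mathcal O$. For
$\Omega\in\mathcal P\cap\mathcal G$ we have $(\Omega,0)\in\mathcal O$,
so $\mu\alpha(\Omega)=\mathscr T(\Omega)>0$. Since $\alpha(\Omega)>0$,
we get $\mu>0$ and may normalize $\mu=1$. Thus $\mathscr T$ is a real
$(1,1)$-current with
\[
 \mathscr T=\alpha\ \text{ on }\mathcal G,\qquad
 \mathscr T\ge q\ \text{ on }\mathcal P .
\]
By continuity the inequality also holds for semipositive forms. In
particular $\mathscr T\ge0$.

We saw above that $\ddc$ maps $\mathcal A$ onto the closed space of
top-degree forms of integral zero. Its kernel is $\mathcal G$. By the
open mapping theorem, $\mathscr T-\alpha$ factors continuously through
this map, which means that $\mathscr T-\alpha=\ddc\psi$ for a real
distribution $\psi$. Positivity of $\mathscr T$ makes $\psi$
quasi-plurisubharmonic.

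In a local $k$-unitary frame take $A=\chi H$, where $\chi\ge0$ is a test
function and $H>0$ is a constant matrix with $\det H=1$. The inequality
$\mathscr T\ge q$ says that $\frac1n\tr(H\mathscr T)\,k^n\ge c\,k^n$ as
measures. Therefore $\frac1n\tr(H\mathscr T_{\rm ac})\ge c$ almost
everywhere, simultaneously for a countable dense set of such $H$. The
infimum of the left side over these $H$ is
$(\det\mathscr T_{\rm ac})^{1/n}$, which proves the claim.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:QT}]
The current of Proposition~\ref{prop:current} is the curvature of a
singular metric on $K_X$. By \eqref{q:popovici},
\[
 \vol(K_X)\ge\Bigl(\frac{n+1}{2\pi D_k}\Bigr)^n\int_Xk^n>0 .
\]
So $K_X$ is big and $X$ is Moishezon. A nonconstant map
$\mathbb P^1\to X$ would restrict to a nonconstant map $\C\to X$, so $X$
has no rational curves. By \eqref{q:mmp}, $X$ is projective and $K_X$ is
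ample. In particular $K_X$ has a smooth metric of positive curvature and
is nef.
\end{proof}

\section*{AI use disclosure}
This paper was written by an AI model. Its arguments have not been
refereed or formally verified.

\end{document}
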